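\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
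\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}

\title{Definable compactness in NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45 (Primary); 03C64, 52A35, 54D30 (Secondary).}

\begin{abstract}
We prove that in every NIP structure the definitions of definable compactness by downward directed families of closed sets and by finite transversals agree. This was known for o-minimal structures and $p$-adically closed fields. The proof rests on a strengthening of the definable $(p,q)$-theorem: in any theory, an instance of a NIP formula does not divide over a model if and only if it is implied by a member of a downward directed family of nonempty sets definable over that model. We show that definable types cannot replace directed families here, even in distal dp-minimal theories, which refutes a conjecture of Simon.
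\end{abstract}

\section{Introduction}\label{sec:intro}

Topological compactness has several definable counterparts. Peterzil and Steinhorn~\cite{PS99} asked, in the o-minimal setting, that definable curves have limits. Peterzil and Pillay~\cite{PP07}, building on work of Dolich~\cite{Dol04}, were led to a condition on finite transversals of consistent families of closed sets. Hrushovski and Loeser~\cite{HL16} required definable types to have limits. The condition that definable downward directed families of nonempty closed sets have a common point was studied by Fornasiero~\cite{For}, by Johnson~\cite{Joh18}, and by And\'ujar Guerrero, Thomas and Walsberg~\cite{ATW21}. And\'ujar Guerrero~\cite[Theorem A]{AG25} proved that the last three notions coincide in o-minimal structures, and that they are equivalent to $(p,q)$-type properties of families of closed sets. The three notions also coincide in $p$-adically closed fields, by work of And\'ujar Guerrero and Johnson~\cite{AJ24}. Both proofs pass from directed families to transversals by way of definable types. They need non-forking formulas to extend to definable types, and they need a geometric description of those types.

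We show that neither ingredient is necessary, and that NIP alone suffices. The terminology is explained in Sections~\ref{sec:prelim}, \ref{sec:vc} and~\ref{sec:top-prelim}, and $\UU$ denotes a monster model.

\begin{thmx}\label{thm:A}
Let $(X,\tau)$ be a definable topological space in a NIP structure $\MM$. The following are equivalent.
\begin{enumerate}[(1)]
\item Each definable downward directed family of nonempty closed sets has a common point (filter-compactness).
\item Each consistent definable family of closed sets has a finite transversal (transversal-compactness).
\item If a definable family $\CC$ of closed sets has the $(m,n)$-property for some $m\geq n>\vc^*(\CC)$, then it has a finite transversal.
\item Each closed $U$-definable subset of $X(U)$ which does not divide over $M$ has a point in $M$ (Dolich's property).
\end{enumerate}
The implication $(1)\Rightarrow(3)$ holds in every structure, NIP or not. Consider also the following conditions.
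\begin{enumerate}[(1)]
\setcounter{enumi}{4}
\item If a definable family $\CC$ of closed sets has the $(m,n)$-property for some $m\geq n>\dpr(\cup\CC)$, then it has a finite transversal.
\item Each definable type on $X$ has a limit (type-compactness).
\item Each definable nested family of nonempty closed sets has a common point (chain-compactness).
\end{enumerate}
\begin{enumerate}[(a)]
\item We have $(1)\Rightarrow(5)$, and the converse holds if $X$ has finite dp-rank.
\item If $\MM$ is distal, then $(1)\Rightarrow(6)$. If $\MM$ is dp-minimal, and is linearly ordered or has definable Skolem functions, then $(6)\Rightarrow(1)$.
\item If $\Th(\MM)$ is weakly o-minimal, then $(1)\Leftrightarrow(7)$.
\end{enumerate}
\end{thmx}

Linearly ordered dp-minimal structures are distal, so in all of them (1)--(6) are equivalent. In o-minimal structures dp-rank is dimension~\cite{Sim14}, and we recover the equivalence of the six conditions that define definable compactness in~\cite{AG25}. Part~(c) answers a question left open for o-minimal structures in~\cite[Section 5.2]{AG25}. Unlike the condition on curves considered there, (7) needs neither Hausdorffness nor definable choice to be equivalent to the others.

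The main new implication is $(1)\Rightarrow(2)$. The equivalence of (2), (3) and (4) under NIP was observed in~\cite{AG25} as a consequence of work of Kaplan~\cite{Kap24}, and the second half of (b) was observed there as a consequence of work of Simon and Starchenko~\cite{SS14}. We derive $(1)\Rightarrow(2)$ from the following description of non-dividing.

\begin{thmx}\label{thm:B}
Let $\MM$ be any structure, $\varphi(x,y)$ a NIP formula over $M$, and $t>\vc^*(\varphi)$ an integer. For a tuple $b$ in $U$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\varphi(x,b)$ does not divide over $M$.
\item There is an $M$-definable downward directed family of nonempty sets, some member of which, in $\UU$, is contained in $\varphi(U,b)$.
\item There are $Z\in\tp(b/M)$ and a finite Boolean combination $Y$ of instances of $\varphi$ over $M$ such that the sets
\[
Y\cap\varphi(M,c_1)\cap\dots\cap\varphi(M,c_t),\qquad c_1,\dots,c_t\in Z(M),
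\]
are nonempty and form a downward directed family.
\end{enumerate}
\end{thmx}

Condition (iii) implies that $\{\varphi(x,c):c\in Z(M)\}$ is consistent. That weaker conclusion is the definable $(p,q)$-theorem. It is due to Boxall and Kestner~\cite{BK18} for distal theories and to Kaplan~\cite{Kap24} for NIP theories. For NIP formulas in arbitrary theories it is the main theorem of a recent preprint of Boxall, Kestner and Rakotonarivo~\cite{BKR26}, on which we do not rely (see Remark~\ref{rem:BKR}). Consistency alone says nothing about filter-compact spaces. The closest precursor of Theorem~\ref{thm:B} is Kaplan's proof, which in effect produces a directed family indexed by the realizations of a complete type. We need a definable index set.

Simon and Starchenko~\cite{SS14} showed that in many dp-minimal theories a formula that does not fork over a model extends to a type definable over that model. Laskowski~\cite{Las26} has proved the same for monadically NIP theories. Simon conjectured that it holds in all dp-minimal theories (see the open problems in~\cite[Section 5]{Sim15b}). We give a counterexample.

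\begin{thmx}\label{thm:C}
There is a distal dp-minimal structure $\MM$ with a formula that does not fork over $M$ and belongs to no global $M$-definable type. In $\MM$ there is a definable topological space that is type-compact and not filter-compact.
\end{thmx}

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:vc-dividing} recalls what we need from VC theory and studies dividing for a NIP formula through minimal flows of types. Theorem~\ref{thm:B} is proved in Section~\ref{sec:directed}. In Section~\ref{sec:top} we prove Theorem~\ref{thm:A}, and then give examples, including the one for Theorem~\ref{thm:C}, which show that its hypotheses cannot simply be omitted.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Throughout, $\MM$ is a first-order structure with universe $M$. It may be many-sorted, except when it is assumed to be dp-minimal or weakly o-minimal. We fix a $\kappa$-saturated and strongly $\kappa$-homogeneous elementary extension $\UU$ with universe $U$, where $\kappa$ is large, and \emph{small} means of size less than $\kappa$. Variables and parameters are finite tuples. Unless we say otherwise, formulas and definable sets have parameters in $M$.

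A \emph{definable family} has the form $\{\varphi(M,b):b\in B\}$ with $B$ definable. We use one symbol for a definable set and its extension to $\UU$, writing $Z(M)$ or $Z(U)$ when the difference matters. Given a formula $\varphi(x,y)$ and a tuple $\bar c=(c_1,\dots,c_k)$ of parameters for $y$, we abbreviate
\[
\varphi_c=\varphi(U,c),\qquad \varphi_{\bar c}=\varphi_{c_1}\cap\dots\cap\varphi_{c_k}.
\]

\subsection{Families of sets}

We follow the terminology of~\cite{AG25}. Let $\SSS$ be a nonempty family of sets. It is \emph{$n$-consistent} if any $n$ members, not necessarily distinct, have a common point, and \emph{consistent} if this holds for all $n$. It has the \emph{$(m,n)$-property} if its members are nonempty and among any $m$ distinct members some $n$ have a common point. It is \emph{downward directed} if the intersection of any two members contains a member, and \emph{nested} if it is linearly ordered by inclusion. For definable families all these properties pass between $\MM$ and $\UU$.

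A \emph{transversal} of $\SSS$ is a set meeting all its members. A family $\DD$ \emph{refines} $\SSS$ if each member of $\SSS$ contains a member of $\DD$. A downward directed family with a finite transversal has a common point, since otherwise one member would omit the whole transversal.

\subsection{Types}

We regard types as families of definable sets when convenient, and call types over $U$ \emph{global}. A type $p(x)$ over $M$ is \emph{definable} if $\{b\in M:\varphi(x,b)\in p\}$ is definable for each formula $\varphi$. Every type $q(y)$ over $M$ has a global \emph{coheir}, that is, an extension finitely satisfiable in $M$. Coheirs are invariant under $\Aut(\UU/M)$. A \emph{Morley sequence} of a coheir $s$ is a sequence $(d_l)$ in which $d_l$ realizes the restriction of $s$ to $Md_{<l}$. The type $q$ also has a global \emph{heir}. This is an extension $w$ such that, whenever $\psi(y,z)$ is over $M$ and $\psi(y,d)\in w$, there is $d'$ in $M$ with $\psi(y,d')\in q$.

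A formula $\varphi(x,b)$ \emph{divides} over $M$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for some $M$-indiscernible sequence of realizations of $\tp(b/M)$. In NIP theories this is equivalent to forking over $M$~\cite{CK12}. Our general reference is~\cite{Sim15a}.

\section{VC theory and dividing}\label{sec:vc-dividing}

\subsection{VC theory}\label{sec:vc}

For a family $\SSS$ of subsets of a set, let $\pi^*_\SSS(l)$ be the largest number of atoms in a Boolean algebra generated by at most $l$ members of $\SSS$. The \emph{VC-codensity} $\vc^*(\SSS)$ is the infimum of the $r\geq 0$ with $\pi^*_\SSS(l)=O(l^r)$. It does not increase on passing to a subfamily, or on intersecting all members with a fixed set. We write $\vc^*(\varphi)$ for the VC-codensity of the family of all sets $\varphi_c$. The formula $\varphi$ is \emph{NIP} if $\vc^*(\varphi)$ is finite, and $\MM$ is NIP if all formulas are. Boolean combinations of NIP formulas are NIP.

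\begin{fact}[Sauer--Shelah lemma and duality; see {\cite[Chapter 6]{Sim15a}}]\label{fact:SS}
If $\varphi(x,y)$ is NIP, there is $D$ such that every finite set $A$ has at most $(|A|+1)^D$ subsets of the form $A\cap\varphi_c$.
\end{fact}

\begin{fact}[Matou\v{s}ek {\cite[Theorem 4]{Mat04}}]\label{fact:pq}
Let $\SSS$ have the $(m,n)$-property, where $m\geq n>\vc^*(\SSS)$. Then there is $N$ such that every finite subfamily of $\SSS$ has a transversal of size at most $N$.
\end{fact}

A definable set $W$ has \emph{dp-rank} at least $k$ if it carries an \emph{ICT pattern} of depth $k$. This consists of formulas $\psi_\alpha(x,b_{\alpha,i})$, for $\alpha<k$ and $i<\omega$, such that for every $\eta:k\to\omega$ some point of $W(U)$ satisfies exactly those with $i=\eta(\alpha)$. Let $A$ be any small set over which $W$ is defined. Then $\dpr(W)\leq 1$ if and only if, for every $a\in W(U)$ and any two sequences mutually indiscernible over $A$, one of the two is indiscernible over $Aa$~\cite[Chapter 4]{Sim15a}. A structure is \emph{dp-minimal} if its universe has dp-rank at most $1$.

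The next lemma is a standard argument; compare~\cite[Section 2]{Sim15b}.

\begin{lemma}\label{lem:low}
Let $\SSS=\{\varphi(M,b):b\in B\}$ be a definable family with the $(m,n)$-property, where $m\geq n$. Suppose that $n>\vc^*(\SSS)$ or $n>\dpr(\cup\SSS)$. Then for no $b\in B(U)$ does $\varphi(x,b)$ divide over $M$.
\end{lemma}
\begin{proof}
Suppose that $(b_i)_{i<\omega}$ is an $M$-indiscernible sequence in $B(U)$ and that the sets $\varphi_{b_i}$ are not consistent. They are nonempty, so they are not all equal, and hence they are pairwise distinct. By the $(m,n)$-property and indiscernibility they are $n$-consistent. Let $k\geq n$ be greatest such that they are $k$-consistent. Then, for each $I\subseteq\omega$ of size $k$, some point lies in $\varphi_{b_i}$ exactly when $i\in I$. So any $l$ of the sets generate at least $\binom{l}{k}$ atoms, and $\vc^*(\SSS)\geq k$. Splitting $\omega$ into $k$ infinite pieces gives an ICT pattern of depth $k$ on $\cup\SSS$. Both alternatives in the hypothesis therefore fail.
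\end{proof}

\subsection{Minimal flows and dividing}\label{sec:flows}

In this subsection $\MM$ is arbitrary. We fix a NIP formula $\varphi(x,y)$ and an integer $t>\vc^*(\varphi)$. Everything below also applies with $M$ replaced by a small model $M'\supseteq M$.

An \emph{$M$-flow} is a nonempty closed set of global types, in some fixed variables, which is invariant under $\Aut(\UU/M)$. By compactness and Zorn's lemma, each $M$-flow contains a minimal one. A formula over $U$ \emph{meets} a flow if it belongs to some type in the flow. The following lemma does the work of the broom lemma of Chernikov and Kaplan~\cite{CK12}, which Kruckman and Ramsey~\cite{KR24} adapted to arbitrary theories.

\begin{lemma}\label{lem:flow}
Let $\WW$ be a minimal $M$-flow and $(d_l)_{l<n}$ a Morley sequence of a coheir over $M$. For $l<n$, let $\chi_l(z,v)$ be a formula over $M$ such that $\chi_l(z,d_l)$ meets $\WW$. Then $\bigwedge_{l<n}\chi_l(z,d_l)$ meets $\WW$.
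\end{lemma}
\begin{proof}
Assume inductively that $\xi(z,d_{<l})=\bigwedge_{j<l}\chi_j(z,d_j)$ meets $\WW$. The types in $\WW$ containing an $M$-conjugate of this formula form a nonempty, open, invariant subset of $\WW$. By minimality this subset is $\WW$. So finitely many conjugates $\xi(z,g_1),\dots,\xi(z,g_k)$, with $g_i\equiv_M d_{<l}$, cover $\WW$.

Let $d^*$ realize the coheir over $Mg_1\dots g_k$. Since $d^*\equiv_M d_l$, the formula $\chi_l(z,d^*)$ meets $\WW$. Hence so does $\xi(z,g_i)\wedge\chi_l(z,d^*)$ for some $i$. The coheir is invariant, so $(g_i,d^*)\equiv_M(d_{<l},d_l)$. Thus $\xi(z,d_{<l})\wedge\chi_l(z,d_l)$ meets $\WW$.
\end{proof}

We deduce a local version of~\cite[Proposition 25]{CS15}.

\begin{lemma}\label{lem:pierce}
Let $W$ be definable, and let $P$ be a nonempty $\Aut(\UU/M)$-invariant set of parameters for $y$. Suppose that every finite subfamily of $\{W\cap\varphi_c:c\in P\}$ has a transversal of size at most $N$. Then there are global types $p_1(x),\dots,p_N(x)$ containing $W$ such that:
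\begin{enumerate}[(i)]
\item for each $c\in P$, some $p_\nu$ contains $\varphi(x,c)$;
\item if $\varphi(x,c)\in p_\nu$ and $c'\equiv_M c$, then $\varphi(x,c')\in p_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the global types in $x_1,\dots,x_N$ that contain $x_\nu\in W$ for all $\nu$, and contain $\bigvee_\nu\varphi(x_\nu,c)$ for all $c\in P$. They form an $M$-flow. Take a minimal $M$-flow $\WW$ inside it, pick a type in $\WW$, and let $p_\nu$ be its restriction to $x_\nu$. Then (i) holds.

If (ii) fails for $\nu$, $c$ and $c'$, then both $\varphi(x_\nu,c)$ and $\neg\varphi(x_\nu,c)$ meet $\WW$. Let $(c_l)_{l<n}$ be a Morley sequence of a coheir of $\tp(c/M)$. By Lemma~\ref{lem:flow}, the sets $\varphi_{c_l}$ generate $2^n$ atoms. As $n$ is arbitrary, this contradicts NIP.
\end{proof}

\begin{definition}\label{def:large}
Let $W$ and $Z$ be $U$-definable sets in the variables $x$ and $y$ respectively. We say that $Z$ \emph{supports} $W$ if $\{W\cap\varphi_c:c\in Z(U)\}$ is $t$-consistent. If $q(y)$ is a type over a small model or over $U$, then $W$ is \emph{$q$-large} if some $Z\in q$ supports it.
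\end{definition}

Large sets are nonempty, and supersets of large sets are large. The equivalence of (ii) and (iii) in the next lemma is also stated in~\cite{BKR26}.

\begin{lemma}\label{lem:large}
Let $q=\tp(b/M)$ and let $W$ be definable. The following are equivalent.
\begin{enumerate}[(i)]
\item $W$ is $q$-large.
\item The formula $x\in W\wedge\varphi(x,b)$ does not divide over $M$.
\item The set $\{x\in W\}\cup\{\varphi(x,c):c\models q\}$ is consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
A $t$-consistent family has the $(t,t)$-property, so (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem:low}. Compactness gives (iii)$\Rightarrow$(i).

Assume (ii). Then $\{W\cap\varphi_c:c\models q\}$ has the $(m,t)$-property for some $m\geq t$. Otherwise Ramsey's theorem and compactness would give an $M$-indiscernible sequence in $q$ along which any $t$ of these sets have empty intersection. By Fact~\ref{fact:pq} we may apply Lemma~\ref{lem:pierce} with $P=q(U)$. One of the resulting types contains $\varphi(x,b)$, and hence contains $\varphi(x,c)$ for all $c\models q$. This proves (iii).
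\end{proof}

\begin{corollary}\label{cor:large}
Let $q(y)$ be a type over $M$.
\begin{enumerate}[(i)]
\item If a finite union of definable sets is $q$-large, then one of the sets is $q$-large.
\item If $W$ is definable and $q$-large, there is $Z\in q$ such that $W\cap\varphi_{\bar c}$ is $q$-large for all $\bar c\in Z(M)^t$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is clear from Lemma~\ref{lem:large}(iii). By the same condition and compactness, there is $Z\in q$ such that $\{W\cap\varphi_c:c\in Z(U)\}$ is $2t$-consistent. This $Z$ supports every set in (ii).
\end{proof}

\section{Definable directed families}\label{sec:directed}

We keep $\MM$, $\varphi$ and $t$ as in Section~\ref{sec:flows}, and fix a type $q(y)$ over $M$. Call a definable set $Y$ \emph{$q$-directed} if, for each finite tuple $\bar e$ of realizations of $q$, there is a $t$-tuple $\bar c$ of realizations of $q$ with $Y\cap\varphi_{\bar c}\subseteq\varphi_{\bar e}$.

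The proof of Theorem~\ref{thm:B} first finds a $q$-large set that is $q$-directed. For NIP theories this step is essentially Kaplan's~\cite[Proposition 3.2]{Kap24}, which builds on~\cite{BK18}. The second step passes from $q$ to a formula in $q$. In both steps, failure would let us split any finitely many large sets at once by an instance of a single NIP formula. Arguments that add parameters from $M$ until NIP is contradicted go back to Simon~\cite{Sim14,Sim15b}. The next proposition provides the splitting for the first step.

\begin{proposition}\label{prop:split}
Let $O_1,\dots,O_k$ be definable sets, none of which is $q$-directed, and let $Z_0\in q$. Then there is $e'\in Z_0(M)$ such that $O_j\setminus\varphi_{e'}$ is $q$-large for every $j$.
\end{proposition}
\begin{proof}
The global heirs of $q$ form an $M$-flow. Let $\WW$ be a minimal $M$-flow inside it, and fix $e\models q$. For a definable set $O$, put
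\[
G(O)=\{w\in\WW: O\setminus\varphi_e\text{ is $w$-large}\}.
\]
By Definition~\ref{def:large}, this set is open in $\WW$.

\begin{claim}\label{claim:dense}
If $O$ is not $q$-directed, then $G(O)$ is dense in $\WW$.
\end{claim}
\begin{proof}[Proof of the claim]
There is a tuple $\bar e=(e_1,\dots,e_m)$ of realizations of $q$ such that $O\setminus\varphi_{\bar e}$ meets $\varphi_{\bar c}$ for every $t$-tuple $\bar c$ of realizations of $q$. By compactness, some $Z\in q$ supports $O\setminus\varphi_{\bar e}$. By Fact~\ref{fact:pq}, there is $N$ such that every finite subfamily of
\[
\{(O\setminus\varphi_{\bar e})\cap\varphi_c:c\in Z(U)\}
\]
has a transversal of size at most $N$. The same $Z$ and $N$ work for every $M$-conjugate of $\bar e$.

Suppose that $G(O)$ is not dense. Then there are a formula $\chi(y,v)$ over $M$ and a tuple $d$ such that $\chi(y,d)$ meets $\WW$ but belongs to no type in $G(O)$. For $i\leq m$, choose $d_i$ with $(e_i,d_i)\equiv_M(e,d)$. Fix $n\geq1$. Let the tuples $(e^l_i,d^l_i)_{i\leq m}$, for $l<n$, form a Morley sequence of a coheir of the type of $(e_i,d_i)_{i\leq m}$ over $M$.

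Let $\sigma$ be any function from $\{0,\dots,n-1\}$ to $\{1,\dots,m\}$. By Lemma~\ref{lem:flow}, some $w_\sigma\in\WW$ contains $\chi(y,d^l_{\sigma(l)})$ for all $l<n$. Since $(e^l_{\sigma(l)},d^l_{\sigma(l)})\equiv_M(e,d)$, the choice of $\chi$ gives that
\begin{equation}\label{eq:off}
O\setminus\varphi(U,e^l_{\sigma(l)})\ \text{ is not $w_\sigma$-large, for every }l<n.
\end{equation}

Let $M'\supseteq M$ be a small model containing all the $e^l_i$, and let $b_\sigma$ realize $w_\sigma|M'$. Note that $b_\sigma\in Z(U)$. For each $l$, apply Lemma~\ref{lem:pierce} over $M'$, with $W=O\setminus\varphi_{\bar e^l}$ and $P=Z(U)$, to obtain types $p_{l,1},\dots,p_{l,N}$. For each $\nu\leq N$, choose an index $i(l,\nu)\leq m$ with $\neg\varphi(x,e^l_{i(l,\nu)})\in p_{l,\nu}$. Define
\[
f_\sigma(l)=i(l,\nu),\quad\text{where $\nu$ is least with }\varphi(x,b_\sigma)\in p_{l,\nu}.
\]
For this $\nu$, the type $p_{l,\nu}$ contains the set $O\setminus\varphi(U,e^l_{f_\sigma(l)})$, and it contains $\varphi(x,c)$ for all $c\models w_\sigma|M'$. By Lemma~\ref{lem:large} over $M'$, that set is $w_\sigma$-large. Comparing with~\eqref{eq:off}, we get
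\[
f_\sigma(l)\neq\sigma(l)\quad\text{for all $\sigma$ and all }l<n.
\]

Choose points $a_{l,\nu}$ realizing the restrictions of the $p_{l,\nu}$ to $M'$ together with all the $b_\sigma$. The function $f_\sigma$ is determined by which of these $nN$ points lie in $\varphi_{b_\sigma}$. By Fact~\ref{fact:SS}, there are therefore at most $(nN+1)^D$ different functions $f_\sigma$. Each of them differs everywhere from exactly $(m-1)^n$ functions $\sigma$. Hence
\[
m^n\leq(nN+1)^D(m-1)^n.
\]
Since $m$, $N$ and $D$ do not depend on $n$, this is false for large $n$.
\end{proof}

By the claim, there is $w\in G(O_1)\cap\dots\cap G(O_k)$. So some formula $\psi(y,d)\in w$, with $\psi(y,v)$ over $M$, defines a set that supports all the sets $O_j\setminus\varphi_e$. This fact, together with $e\in Z_0$, is expressed by a formula $\rho(e,d)$ with $\rho$ over $M$. Then $\psi(y,d)\wedge\rho(e,d)\in w$. As $w$ is an heir, there are $e'$ and $d'$ in $M$ with $\psi(y,d')\wedge\rho(e',d')\in q$. This $e'$ is as required.
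\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (iii)$\Rightarrow$(ii), take $c_1=\dots=c_t=b$. If (ii) holds, then every $M$-conjugate of $\varphi_b$ contains a member of the directed family. So these conjugates are consistent, and (i) holds.

Assume (i) and let $q=\tp(b/M)$. Let $\OO$ be the collection of $q$-large sets that are finite Boolean combinations of instances of $\varphi$ over $M$. By Lemma~\ref{lem:large}, the set of all $x$-tuples belongs to $\OO$. We use the following observation twice.
\begin{quote}
$(*)$ Let $Y_0\in\OO$. There are $O_1,\dots,O_k\in\OO$, contained in $Y_0$, such that no $\bar c\in M^t$ makes all the sets $O_j\cap\varphi_{\bar c}$ and $O_j\setminus\varphi_{\bar c}$ $q$-large.
\end{quote}
Here $M^t$ denotes the set of $t$-tuples of parameters for $y$ from $M$. If $(*)$ failed, we could start from $Y_0$ and repeatedly split all the pieces obtained so far. After $l$ rounds we would have $tl$ instances of $\varphi$ generating at least $2^l$ atoms, contrary to NIP.

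\medskip\noindent
\textbf{Step 1.} \emph{Some $Y_0\in\OO$ is $q$-directed.}

Suppose not, and let $O_1,\dots,O_k\in\OO$ be arbitrary. Choose $Z_0\in q$ satisfying Corollary~\ref{cor:large}(ii) for all of them. Let $e'\in Z_0(M)$ be given by Proposition~\ref{prop:split}. Then all the sets $O_j\cap\varphi_{e'}$ and $O_j\setminus\varphi_{e'}$ are $q$-large. Taking $\bar c=(e',\dots,e')$ contradicts $(*)$.

\medskip\noindent
\textbf{Step 2.} \emph{There are $Y\in\OO$ and $Z\in q$ such that $Y\setminus\varphi_e$ is not $q$-large for any $e\in Z(M)$.}

Suppose not. Let $Y_0$ be as in Step 1, and let $O_1,\dots,O_k\in\OO$ be arbitrary subsets of $Y_0$. Choose $Z_0\in q$ satisfying Corollary~\ref{cor:large}(ii) for all of them. Since $Y_0$ is $q$-directed, every $k$-tuple $\bar e$ of realizations of $q$ satisfies the formula over $M$ which says that
\begin{equation}\label{eq:dom}
Y_0\cap\varphi_{\bar c}\subseteq\varphi_{\bar e}\quad\text{for some }\bar c\in Z_0^t.
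\end{equation}
By compactness, there is $Z_1\in q$ such that all $\bar e\in Z_1^k$ satisfy this formula.

By our supposition, for each $j$ there is $e_j\in Z_1(M)$ such that $O_j\setminus\varphi_{e_j}$ is $q$-large. Let $\bar c\in Z_0(M)^t$ witness~\eqref{eq:dom} for $\bar e=(e_1,\dots,e_k)$. Then $O_j\setminus\varphi_{\bar c}$ contains $O_j\setminus\varphi_{e_j}$, so it is $q$-large. The set $O_j\cap\varphi_{\bar c}$ is $q$-large by the choice of $Z_0$. This contradicts $(*)$.

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

Take $Y$ and $Z$ from Step 2, and shrink $Z$ within $q$ so that it supports $Y$. Then the sets in (iii) are nonempty. Let $\bar e$ be any finite tuple from $Z(M)$. By Step 2 and Corollary~\ref{cor:large}(i), the set $Y\setminus\varphi_{\bar e}$ is not $q$-large. In particular $Z$ does not support it. So there is $\bar c\in Z(M)^t$ with $Y\cap\varphi_{\bar c}\subseteq\varphi_{\bar e}$. Applying this to tuples $\bar e$ of length $2t$ shows that the family in (iii) is downward directed.
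\end{proof}

\begin{corollary}\label{cor:cover}
Let $\SSS$ be a definable family, in any structure, with the $(m,n)$-property for some $m\geq n>\vc^*(\SSS)$. Then $\SSS$ is a finite union of definable subfamilies, each refined by a definable downward directed family of nonempty sets.
\end{corollary}
\begin{proof}
Write $\SSS=\{\varphi(M,b):b\in B\}$, where $\varphi(x,y)$ implies $y\in B$, so that $\varphi$ is NIP. By Lemma~\ref{lem:low} and Theorem~\ref{thm:B}, each type over $M$ containing $B$ contains a set $Z$ such that $\{\varphi(M,b):b\in Z\cap B\}$ has a refinement as described. Finitely many of these sets $Z$ cover $B$.
\end{proof}

\begin{remark}\label{rem:BKR}
In a NIP theory, Step 1 can be carried out with a strictly invariant coheir, as in~\cite{Kap24}. The relevant property of such a coheir $s$ of $q$ is that
\[
r(y_1,\dots,y_n)\cup s(y_1)\cup\dots\cup s(y_n)
\]
is consistent whenever $r$ is the type over $M$ of a tuple of realizations of $q$. Proposition 3.2 of~\cite{BKR26}, in the version of October 2026, asserts that such coheirs exist in every theory. The following example shows that they need not, which is why we work with minimal flows instead.

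Let $\MM$ have a sort $\omega\times\{0,1\}$, with the involution $y\mapsto y^*$ that changes the second coordinate. Let it have a second sort for the finite subsets of the first that contain no pair $\{y,y^*\}$, together with the membership relation. Given finitely many parameters, all but finitely many pairs can be flipped by an automorphism fixing them. So $b\equiv_M b^*$ for every $b\notin M$ in the first sort of $\UU$. By saturation there are $c_0$ and $c_1$ in the second sort of $\UU$ with $c_i\supseteq\omega\times\{i\}$. Any coheir $s$ of $\tp(b/M)$ contains $y\in c_i$ for some $i$. Hence $s(y_1)\cup s(y_2)\cup\{y_2=y_1^*\}$ is inconsistent.

The main theorem of~\cite{BKR26} is nevertheless true, since it follows from Theorem~\ref{thm:B}.
\end{remark}

We now turn to definable types. Distal structures are NIP, and the following may be taken as their definition.

\begin{fact}[Chernikov--Simon {\cite[Theorem 21]{CS15}}]\label{fact:distal}
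$\MM$ is distal if and only if for each formula $\varphi(x,y)$ there is a formula $\theta(x,z)$ with the following property. For every tuple $a$ in $U$ and every finite set $A$ of at least two parameters for $y$, there is a tuple $c$ from $A$ such that $\theta(a,c)$ holds and $\theta(x,c)$ decides $\varphi(x,b)$ for all $b\in A$.
\end{fact}

The next result was known for o-minimal structures~\cite[Proposition 4.1]{AG25} and $p$-adically closed fields~\cite{AJ24}. The last step of its proof is modelled on~\cite{BK18}.

\begin{proposition}\label{prop:distal}
Let $\MM$ be distal. Every definable family $\SSS$ contained in a definable type $p$ over $M$ is refined by a definable downward directed family of nonempty sets.
\end{proposition}
\begin{proof}
Let $\theta$ be given by Fact~\ref{fact:distal} for a formula defining $\SSS$. The family $\TT=\{\theta(M,c):\theta(x,c)\in p\}$ is definable and consistent. Applying the fact to a realization of $p$, we see that every finite intersection of members of $\SSS$ contains a member of $\TT$.

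By Corollary~\ref{cor:cover}, there are definable downward directed families $\DD_1,\dots,\DD_k$ of nonempty sets whose union refines $\TT$. Suppose that none of them refines $\SSS$. For each $i$, choose $S_i\in\SSS$ containing no member of $\DD_i$. Then $S_1\cap\dots\cap S_k$ contains a member of $\TT$, and hence a member of some $\DD_i$. This is a contradiction.
\end{proof}

\section{Definable compactness}\label{sec:top}

\subsection{Topological preliminaries}\label{sec:top-prelim}

A \emph{definable topological space} $(X,\tau)$ is a definable set with a topology that has a definable family as a basis. We fix such a basis, and call its members \emph{basic open} and their complements in $X$ \emph{basic closed}. The same formulas define a topology on $X(U)$. The closures of the members of a definable family form a definable family, and being closed is a definable condition on parameters.

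Let $p$ be a type over $M$ containing $X$. A \emph{limit} of $p$ is a point of $X$ lying in every closed set in $p$. Equivalently, it lies in every basic closed set in $p$; that is, all its basic open neighborhoods belong to $p$.

\begin{lemma}\label{lem:refine}
Let $(X,\tau)$ be filter-compact. If a nonempty family $\CC$ of closed sets is refined by a definable downward directed family $\DD$ of nonempty sets, then $\cap\CC\neq\emptyset$.
\end{lemma}
\begin{proof}
Take the closures of those members of $\DD$ that are contained in $X$. They form a definable downward directed family of nonempty closed sets which refines $\CC$. Any common point of this family lies in $\cap\CC$.
\end{proof}

\subsection{Characterizing definable compactness}

We prove Theorem~\ref{thm:A} in three propositions, referring to conditions (1)--(7) by their numbers there.

\begin{proposition}
In any structure, $(1)\Rightarrow(3)$. If $\MM$ is NIP, then (1)--(4) are equivalent and imply (5), and $(5)\Rightarrow(1)$ if $X$ has finite dp-rank.
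\end{proposition}
\begin{proof}
The first statement follows from Corollary~\ref{cor:cover} and Lemma~\ref{lem:refine}. Now let $\MM$ be NIP.

$(1)\Rightarrow(4)$. Let $\varphi(U,b)$ be a closed subset of $X(U)$ that does not divide over $M$, and take $Z$ from Theorem~\ref{thm:B}(iii). The set $Z'$ of those $c\in Z$ for which $\varphi_c$ is a closed subset of $X$ belongs to $\tp(b/M)$. By Lemma~\ref{lem:refine}, some $a\in X(M)$ satisfies $\varphi(a,c)$ for all $c\in Z'(M)$. By elementarity, $\varphi(a,b)$ holds.

$(4)\Rightarrow(3)$ and $(4)\Rightarrow(5)$. Let $\CC=\{\varphi(M,b):b\in B\}$ be as in (3) or (5). By Lemma~\ref{lem:low} and (4), the formulas $\varphi(a,y)$ with $a\in X(M)$ cover $B(U)$. By compactness finitely many of them do, and the corresponding points form a transversal of $\CC$.

A consistent family has the $(n,n)$-property for every $n$. So $(3)\Rightarrow(2)$ by NIP, and $(5)\Rightarrow(2)$ if $X$ has finite dp-rank. Finally $(2)\Rightarrow(1)$, because a downward directed family of nonempty sets is consistent, and has a common point as soon as it has a finite transversal.
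\end{proof}

\begin{fact}[Simon--Starchenko~\cite{SS14}]\label{fact:SSt}
Let $\MM$ be dp-minimal, and suppose that it is linearly ordered or has definable Skolem functions. Then each formula over $U$ that does not fork over $M$ belongs to a global $M$-definable type.
\end{fact}

\begin{proposition}\label{prop:types}
If $\MM$ is distal, then $(1)\Rightarrow(6)$. If $\MM$ is as in Fact~\ref{fact:SSt}, then $(6)\Rightarrow(1)$.
\end{proposition}
\begin{proof}
Let $\MM$ be distal, assume (1), and let $p$ be a definable type on $X$. The set $X$ and the basic closed sets in $p$ form a definable family contained in $p$. By Proposition~\ref{prop:distal} and Lemma~\ref{lem:refine} this family has a common point, which is a limit of $p$.

For the second statement we argue as in~\cite{AG25}. Assume (6), and let $\CC=\{\varphi(M,b):b\in B\}$ be a consistent definable family of closed sets. For each $b\in B(U)$, the formula $\varphi(x,b)$ does not fork over $M$, so it lies in a global $M$-definable type. The $\varphi$-definitions of these types cover $B(U)$, and so finitely many of them do. Thus there are finitely many definable types on $X$ such that each member of $\CC$ lies in one of them. One limit for each type gives a transversal of $\CC$. So (2) holds, and hence (1).
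\end{proof}

A theory with a linear order is \emph{weakly o-minimal} if, in all its models, each definable set in one variable is a finite union of convex sets. By compactness, the number of convex components is then bounded in definable families. Such theories are dp-minimal~\cite{DGL11}. The treatment of upper and lower boundaries in the next proof adapts the argument for curves in~\cite[Section 5.2]{AG25}.

\begin{proposition}
If $\Th(\MM)$ is weakly o-minimal, then $(1)\Leftrightarrow(7)$.
\end{proposition}
\begin{proof}
Clearly $(1)\Rightarrow(7)$. Assume (7). By Proposition~\ref{prop:types}, it suffices to prove (6).

For a definable relation $E\subseteq M^n\times X$ and $O\subseteq X$, let $E^{-1}(O)$ be the set of tuples related by $E$ to some point of $O$. For a definable $n$-type $p$, put
\[
L(p,E)=\{x\in X: E^{-1}(O)\in p\text{ for every basic open }O\ni x\}.
\]
This set is closed, and it is uniformly definable as $E$ ranges over a definable family. We show by induction on $n$ that $L(p,E)\neq\emptyset$ whenever $E^{-1}(X)\in p$. Taking $E$ to be the identity on $X$ then gives (6). For $n=0$, the relation $E$ is a nonempty subset of $X$, and it is contained in $L(p,E)$.

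Let $p(u,s)$ be a definable $(n+1)$-type with $E^{-1}(X)\in p$, where $s$ is a single variable. Let $p'(u)$ be its projection. Call a subset $C$ of $M^n\times M$ a \emph{band} if all its fibers $C_u$ are convex or empty. Let $C^\uparrow$ and $C^\downarrow$ be its fiberwise upward and downward closures, so that $C=C^\uparrow\cap C^\downarrow$. Numbering the convex components of each fiber from left to right splits the complement of $E^{-1}(O)$ into boundedly many bands, uniformly definably in the basic open set $O$. Let $\BB$ consist of $M^{n+1}$ and those of these bands that belong to $p$. Then $\BB$ is a definable family, and whenever $E^{-1}(O)\notin p$, some member of $\BB$ is disjoint from $E^{-1}(O)$.

For $C,D\in\BB$, define
\[
E_{C,D}=\{(u,x):\exists s\ [(u,s)\in C^\uparrow\cap D^\downarrow\wedge((u,s),x)\in E]\}
\]
and $L_{C,D}=L(p',E_{C,D})$. The set $E_{C,D}^{-1}(X)$ is the projection of $C^\uparrow\cap D^\downarrow\cap E^{-1}(X)$, which belongs to $p$. So $L_{C,D}\neq\emptyset$ by induction.

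Let $C,F\in\BB$. Final segments of $M$ are comparable under inclusion. So, after exchanging $C$ and $F$ if necessary, $\{u:C^\uparrow_u\subseteq F^\uparrow_u\}\in p'$. It follows that $L_{C,D}\subseteq L_{F,D}$ for every $D\in\BB$. The same reasoning applies to the second index. Hence, for fixed $C$, the sets $L_{C,D}$ are nested, and their intersection $L_C$ is nonempty by (7). The sets $L_C$ in turn form a definable nested family of closed sets, so they have a common point $x$.

Let $O\ni x$ be basic open. If $E^{-1}(O)\notin p$, choose $C\in\BB$ disjoint from $E^{-1}(O)$. Then $E_{C,C}^{-1}(O)=\emptyset$, contradicting $x\in L_{C,C}$. So $x\in L(p,E)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. We do not know whether $(7)\Rightarrow(1)$ holds in all NIP structures.

\subsection{Examples}

All the spaces below are discrete. In a theory without the strict order property, every definable downward directed family has a least member, so every definable space is filter-compact.

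\begin{example}
The random graph is filter-compact. The sets of neighbors of its vertices form a consistent definable family with no finite transversal. So NIP cannot be omitted from $(1)\Rightarrow(2)$.
\end{example}

\begin{example}
An infinite set without structure is dp-minimal and filter-compact. Its non-realized $1$-type is definable and has no limit. So distality cannot be omitted from $(1)\Rightarrow(6)$.
\end{example}

We finish with the structure for Theorem~\ref{thm:C}. Its universe is the disjoint union
\[
M=\bigsqcup_{n\geq1}\ZZ/2^n\ZZ.
\]
Write $\ell(a)=n$, the \emph{level} of $a$, when $a\in\ZZ/2^n\ZZ$. The language has a single relation $R$, where $R(a,a',b,b')$ holds if and only if
\[
\ell(a)=\ell(a')\leq\ell(b)=\ell(b')\quad\text{and}\quad b-b'\equiv a-a'\pmod{2^{\ell(a)}}.
\]
The relation $\ell(a)\leq\ell(b)$ is defined by $R(a,a,b,b)$. Translating one level by a constant, while fixing the other levels, is an automorphism. So is multiplying all levels by the same odd integer.

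\begin{lemma}\label{lem:dpmin}
$\MM$ is dp-minimal and distal.
\end{lemma}
\begin{proof}
Identify $u\in\ZZ/2^n\ZZ$ with the ball $u+2^n\ZZ_2$. This interprets $\MM$ in the field $\QQ_2$, which is dp-minimal~\cite{DGL11}. We may compute dp-rank in the structure $\UU$ interpreted by the same formulas in a monster model $K$ of $\Th(\QQ_2)$.

Let $\Gamma$ be the imaginary sort of levels of $\UU$. For $\gamma\in\Gamma$, let $U_\gamma$ be the set of elements of level $\gamma$. Each of $\Gamma$ and $U_\gamma$ is the image of a definable subset of $K$ under a map definable in $K$. An ICT pattern of depth two on either would pull back to one on $K$. So both have dp-rank at most $1$.

Let $I$ and $J$ be mutually indiscernible sequences of tuples from $U$, and let $a\in U_\gamma$. We must show that one of them is indiscernible over $a$. Say that a sequence \emph{visits} $\gamma$ if some coordinate of one of its terms lies in $U_\gamma$. The translations of $U_\gamma$ are automorphisms of $\UU$, transitive on $U_\gamma$ and trivial elsewhere. So if $c$ has no coordinate in $U_\gamma$ and $\psi$ has no parameters, then $\psi(a,c)$ is equivalent to $\forall x\in U_\gamma\ \psi(x,c)$. Consequently:
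\begin{quote}
$(\dagger)$ A sequence that does not visit $\gamma$ and is indiscernible over $\gamma$ is indiscernible over $a$.
\end{quote}
There are three cases.
\begin{itemize}
\item Neither sequence visits $\gamma$. Since $\dpr(\Gamma)\leq1$, one of them is indiscernible over $\gamma$, and $(\dagger)$ applies to it.
\item Exactly one of them, say $I$, visits $\gamma$. Then $\gamma$ is definable over $I$. So $J$ is indiscernible over $\gamma$, and $(\dagger)$ applies to $J$.
\item Both visit $\gamma$. Then $\gamma$ is definable over each of them, so they are mutually indiscernible over $\gamma$. Since $\dpr(U_\gamma)\leq1$, one of them is indiscernible over $\gamma a$.
\end{itemize}
Thus $\MM$ is dp-minimal.

A dp-minimal theory with no non-realized generically stable type is distal~\cite[Corollary 2.30]{Sim13}. Such a type would yield a totally indiscernible sequence of distinct elements $a_0,a_1,a_2,\dots$ of $U$, necessarily all of one level. For $i\neq j$, let $H_{ij}$ be the set of levels of those $e$ that satisfy $R(e,e,a_i,a_j)$. These sets are initial segments of $\Gamma$, so they are comparable, and total indiscernibility forces $H_{01}=H_{02}=H_{12}$.

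However, take three distinct elements of $\ZZ/2^n\ZZ$ and the least $k$ such that they are not all congruent modulo $2^k$. Exactly two of them are congruent modulo $2^k$. So for three distinct elements of the same level, the three initial segments are never all equal. This is a first-order property of $\MM$, so it holds in $\UU$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\MM$ be as above, and let
\[
X=\{(a,a'):\ell(a)=\ell(a')\text{ and }a-a'\text{ is odd}\}.
\]
This set is defined by $R(1,0,a,a')$, with $1,0\in\ZZ/2\ZZ$. We claim that every definable type $p(x_1,x_2)$ on $X$ is realized in $M$.

Suppose that $p$ is not realized. The levels of $\MM$ are finite, so $p$ says that $\ell(x_1)>n$ for every $n$. Hence, for each $n$, it determines an odd residue $u_n\in\ZZ/2^n\ZZ$ of $x_1-x_2$, and
\[
\{(a,a'):R(a,a',x_1,x_2)\in p\}=\bigcup_{n\geq1}\{(a,a'):\ell(a)=\ell(a')=n,\ a-a'=u_n\}.
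\]
If $p$ is definable, this set is defined with parameters of level at most $k$, for some $k\geq1$. Multiplication by $1+2^k$ is an automorphism fixing these parameters. But it does not preserve the set, because $u_{k+1}$ is odd and so $(1+2^k)u_{k+1}\neq u_{k+1}$ in $\ZZ/2^{k+1}\ZZ$. This proves the claim.

It follows that $X$, with the discrete topology, is type-compact. Let $\varphi(x_1,x_2;y)$ be the formula $(x_1,x_2)\in X\wedge\ell(x_1)\geq\ell(y)$. Its instances over $M$ form a nested family of nonempty sets with empty intersection. So $X$ is not filter-compact.

Finally, take $b\in U\setminus M$. All instances of $\varphi$ over $U$ are jointly consistent, so $\varphi(x_1,x_2;b)$ does not divide over $M$. By NIP it does not fork over $M$. A global $M$-definable type containing it would restrict to a definable type on $X$ not realized in $M$, and there is no such type. Together with Lemma~\ref{lem:dpmin}, this proves the theorem.
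\end{proof}

\begin{thebibliography}{BKR26}

\bibitem[AG25]{AG25}
P.~And\'ujar Guerrero.
Definable compactness in o-minimal structures.
\emph{Model Theory} 4(2), 2025. arXiv:2405.07112.

\bibitem[AJ24]{AJ24}
P.~And\'ujar Guerrero and W.~Johnson.
Around definable types in $p$-adically closed fields.
\emph{Ann. Pure Appl. Logic} 175, 2024. arXiv:2208.05815.

\bibitem[ATW21]{ATW21}
P.~And\'ujar Guerrero, M.~E.~M. Thomas and E.~Walsberg.
Directed sets and topological spaces definable in o-minimal structures.
\emph{J. Lond. Math. Soc.} 104, 2021.

\bibitem[BK18]{BK18}
G.~Boxall and C.~Kestner.
The definable $(p,q)$-theorem for distal theories.
\emph{J. Symb. Log.} 83, 2018.

\bibitem[BKR26]{BKR26}
G.~J. Boxall, C.~Kestner and T.~Rakotonarivo.
Local definable $(p,q)$-theorem and a refinement.
Preprint, 2026. arXiv:2610.21738.

\bibitem[CK12]{CK12}
A.~Chernikov and I.~Kaplan.
Forking and dividing in NTP$_2$ theories.
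\emph{J. Symb. Log.} 77, 2012.

\bibitem[CS15]{CS15}
A.~Chernikov and P.~Simon.
Externally definable sets and dependent pairs II.
\emph{Trans. Amer. Math. Soc.} 367, 2015.

\bibitem[DGL11]{DGL11}
A.~Dolich, J.~Goodrick and D.~Lippel.
Dp-minimality: basic facts and examples.
\emph{Notre Dame J. Form. Log.} 52, 2011.

\bibitem[Dol04]{Dol04}
A.~Dolich.
Forking and independence in o-minimal theories.
\emph{J. Symb. Log.} 69, 2004.

\bibitem[For]{For}
A.~Fornasiero.
Unpublished notes on definable compactness, as described in~\cite{AG25}.

\bibitem[HL16]{HL16}
E.~Hrushovski and F.~Loeser.
\emph{Non-archimedean tame topology and stably dominated types}.
Princeton University Press, 2016.

\bibitem[Joh18]{Joh18}
W.~Johnson.
Interpretable sets in dense o-minimal structures.
\emph{J. Symb. Log.} 83, 2018.

\bibitem[Kap24]{Kap24}
I.~Kaplan.
A definable $(p,q)$-theorem for NIP theories.
\emph{Adv. Math.} 436, 2024. arXiv:2210.04551.

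\bibitem[KR24]{KR24}
A.~Kruckman and N.~Ramsey.
A new Kim's lemma.
\emph{Model Theory} 3, 2024. arXiv:2309.02718.

\bibitem[Las26]{Las26}
M.~C. Laskowski.
Forking and invariant types in monadic NIP theories.
Preprint, 2026. arXiv:2609.25129.

\bibitem[Mat04]{Mat04}
J.~Matou\v{s}ek.
Bounded VC-dimension implies a fractional Helly theorem.
\emph{Discrete Comput. Geom.} 31, 2004.

\bibitem[PP07]{PP07}
Y.~Peterzil and A.~Pillay.
Generic sets in definably compact groups.
\emph{Fund. Math.} 193, 2007.

\bibitem[PS99]{PS99}
Y.~Peterzil and C.~Steinhorn.
Definable compactness and definable subgroups of o-minimal groups.
\emph{J. London Math. Soc.} 59, 1999.

\bibitem[Sim13]{Sim13}
P.~Simon.
Distal and non-distal NIP theories.
\emph{Ann. Pure Appl. Logic} 164, 2013.

\bibitem[Sim14]{Sim14}
P.~Simon.
Dp-minimality: invariant types and dp-rank.
\emph{J. Symb. Log.} 79, 2014.

\bibitem[Sim15a]{Sim15a}
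P.~Simon.
\emph{A guide to NIP theories}.
Cambridge University Press, 2015.

\bibitem[Sim15b]{Sim15b}
P.~Simon.
Invariant types in NIP theories.
\emph{J. Math. Log.} 15, 2015. arXiv:1401.6715.

\bibitem[SS14]{SS14}
P.~Simon and S.~Starchenko.
On forking and definability of types in some dp-minimal theories.
\emph{J. Symb. Log.} 79, 2014. arXiv:1407.0222.

\end{thebibliography}

\end{document}
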